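\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\op}{\operatorname{op}}
\newcommand{\hole}{\square}

\title{Enumerating Simply Typable Lambda Terms by Weighted De Bruijn Size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{lambda term; simple type; asymptotic enumeration; generating function; uniform sampling}

\begin{document}

\begin{abstract}
Give weights $a,b,c,d$ to the zeros, successors, abstractions and applications of a lambda term in De Bruijn notation. Bodini, Gittenberger and Go{\l}\k{e}biewski found the asymptotic number of closed terms for all such weights. For the simply typable terms, neither an asymptotic formula nor an efficient uniform sampler has been known for any choice of weights.

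We show that, for all weights, the number of closed simply typable terms of size $n$ is $(\gamma+o(1))\kappa^n n^{-3/2}$, where $\kappa$ is the exact growth rate and $\gamma\ge0$. We prove that $\gamma>0$ as soon as $a+d$ exceeds a bound depending only on $c$. If $b\ge7c$, then $a+d\ge14c$ is enough. For these weights we also sample typable terms exactly uniformly in expected polynomial time, and we show that the principal type of a random typable term has a limit law. For the natural and the binary size, the positivity of $\gamma$ remains open.
\end{abstract}

\maketitle

\section{Introduction}

Simply typable lambda terms are the core of typed functional programs, and random ones are used to test compilers~\cite{Palka}. They are hard to count because typability is a global property: it says that a system of equations, collected from the whole term, has an acyclic solution. This paper deals with their enumeration and uniform generation. We work in the pure calculus, without constants and without any bound on the types or on the number of variables.

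\begin{definition}
Terms are generated by $M::=i\mid\lambda M\mid MM$, where the index $i\ge0$ stands for the string $S^i0$. The \emph{openness} of a term is given by
\[
\op(i)=i+1,\qquad \op(\lambda M)=\max(\op(M)-1,0),\qquad \op(MN)=\max(\op(M),\op(N)).
\]
A term of openness $0$ is \emph{closed}.

Types are built from type variables with $\to$, and a context is a list $\Gamma=(\sigma_0,\sigma_1,\dots)$ of types. In $\Gamma$, the index $i$ has type $\sigma_i$. The term $\lambda M$ has type $\sigma\to\sigma'$ if $M$ has type $\sigma'$ in $(\sigma,\Gamma)$. The term $MN$ has type $\sigma'$ if $M$ has a type $\sigma\to\sigma'$ and $N$ has type $\sigma$. A term is \emph{typable} if it has a type in some context.
\end{definition}

We use the following standard facts~\cite{Hi97}. Subterms of typable terms are typable. Typability can be decided in polynomial time. A closed typable term has a $\beta$-normal form and a principal type, whose instances are all its types. We also use Hindley's theorem~\cite{Hi89} that every \emph{affine} term is typable; a term is affine if no variable occurs in it twice.

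As in~\cite{GG16,BGG}, the size of a term is defined by
\[
|i|=a+bi,\qquad |\lambda M|=|M|+c,\qquad |MN|=|M|+|N|+d.
\]
The natural size~\cite{BGLZ} is $(a,b,c,d)=(1,1,1,1)$, and Tromp's binary size~\cite{Tromp} is $(2,1,2,2)$.

\begin{assumption}\label{ass}
The weights are nonnegative integers with $b,c,a+d\ge1$ and $\gcd(b,c,a+d)=1$.
\end{assumption}

\subsubsection*{Historical remarks.}
Let $\rho$ be the smallest positive root of $(1-z^b)(1-z^c)^2=4z^{a+d}$. Bodini, Gittenberger and Go{\l}\k{e}biewski~\cite{BGG}, building on~\cite{GG16}, proved that the number of closed terms of size $n$ is asymptotically a positive constant times $\rho^{-n}n^{-3/2}$. They also gave a fast uniform sampler. Many parameters of random closed terms were then analysed in~\cite{BBD}.

Much less is known about typable terms. They have density zero, because almost every term contains any given subterm~\cite{BGLZ}. Their numbers have been found by exhaustive generation, up to binary size $46$ in~\cite{GL15}. The uniform samplers of~\cite{GL15,BGT} reject untypable terms and therefore need exponential time. Bendkowski, Grygiel and Tarau~\cite{BGT} call efficient uniform sampling a fundamental open problem; see also the survey~\cite{Be20}.

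Exact methods have been available for restricted families. Linear and affine terms were enumerated in~\cite{BGJ} and, by recurrences for the De Bruijn size, in~\cite{Le18}. Typed terms of bounded order, arity and number of variables form a regular tree language, which is exploited in~\cite{AKST}.

Some of our tools are borrowed. The decomposition into cores resembles the core decompositions of planar maps~\cite{BFSS}. Lemma~\ref{pattern} is a pattern theorem in the manner of Kesten~\cite{Ke63}, and Lemma~\ref{moment} uses a drift function as in~\cite{MT}. The idea of sampling from a slightly larger class and rejecting is taken from~\cite{BGG}.

\subsubsection*{Notations.}
Put $D=a+d$. A term has one more index than it has applications, so replacing $(a,d)$ by $(D,0)$ adds $d$ to every size. This does not affect the form of our results, and in all formulas and proofs \emph{we assume that $d=0$ and $a=D$}.

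Let $t_n$ be the number of closed typable terms of size $n$, and let $T(z)=\sum t_nz^n$. The generating function of all closed terms is $L(z)$. Its radius of convergence is $\rho$, by~\cite{BGG}. We write $I=\lambda0$.

\subsubsection*{Plan of the paper and results.}
In Section~\ref{count} we decompose typable terms into cores and state the two enumeration theorems. Theorem~\ref{all}, proved there, says that $t_nn^{3/2}\kappa^{-n}$ converges for all weights. Theorem~\ref{main}, proved in Section~\ref{positive}, says that the limit is positive when $a+d$ is large enough in terms of $c$. To our knowledge, this is the first asymptotic equivalent for the number of all closed simply typable terms in any size model.

For the same weights, Section~\ref{types} gives limit laws for the principal type and the normal form. Section~\ref{sampler} gives a polynomial-time uniform sampler and a deterministic approximation scheme for $t_n$.

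We do not settle the problem for all weights. The natural and the binary size are covered by Theorem~\ref{all} only.

\section{The asymptotic number of typable lambda terms}\label{count}

We cut a term at the places where it discards a closed argument.

\begin{definition}
An \emph{eraser} is a term $\lambda M$ with $M$ closed. A \emph{slot} of a term is an occurrence of a closed subterm as the argument of an eraser. Replacing each maximal slot by a \emph{hole} $\hole$, which has size $0$ and counts as closed, gives a \emph{reduced term}. A closed reduced term $C$ is a \emph{core}, and $k(C)$ is its number of holes. The core is \emph{typable} if $C[I,\dots,I]$ is typable.
\end{definition}

Filling holes with closed terms changes neither the openness of a subterm nor whether it is an eraser. Hence reduced terms are generated from the indices by the following rules:
\begin{equation}\label{rules}
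\lambda P;\qquad PP'\ \text{ unless $P$ is an eraser and $P'$ is closed};\qquad P\hole\ \text{ if $P$ is an eraser}.
\end{equation}
Every closed term is uniquely of the form $C[N_1,\dots,N_k]$, with a core $C$ and closed terms $N_i$. Each hole has its own abstraction, so $k(C)\le|C|$.

\begin{lemma}\label{core}
The term $C[N_1,\dots,N_k]$ is typable if and only if $C$ and all the $N_i$ are typable. In that case its principal type and its normal form depend on $C$ only.
\end{lemma}

\begin{proof}
The types of a closed term do not depend on the context. So, for closed $M$ and $N$, the term $(\lambda M)N$ has type $\sigma$ exactly when $M$ has type $\sigma$ and $N$ is typable. Thus replacing a typable term in a slot by another closed typable term changes no typing of the whole term. Finally, $(\lambda M)N$ reduces to $M$.
\end{proof}

Let $\Psi(z,w)=\sum_C z^{|C|}w^{k(C)}$, summed over all cores, and let $\Phi(z,w)$ be the same sum over typable cores. Then
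\begin{equation}\label{fun}
L(z)=\Psi(z,L(z)),\qquad T(z)=\Phi(z,T(z)).
\end{equation}
Let $r$ be the radius of convergence of $T$, and put $\kappa=1/r$ and $\tau=T(r)$.

\begin{proposition}\label{basic}
We have $\rho<r<1$, $\tau<\infty$, $\Phi(r,\tau)=\tau$ and $\Phi_w(r,\tau)\le1$.
\end{proposition}

\begin{proof}
The first inequality is essentially the argument of~\cite{BGLZ}. Typable terms avoid the subterm $0\,0$. The generating function $F$ of the terms which avoid it satisfies
\[
F=\frac{z^D}{1-z^b}-z^{2D}+z^cF+F^2.
\]
The discriminant of this equation is positive on $[0,\rho]$. By Pringsheim's theorem, $F$ has radius of convergence larger than $\rho$, and so has $T$.

If $M$ and $N$ are closed and typable, so is $(\lambda M)N$. Hence $T\ge z^cT^2$ on $(0,r)$, and $\tau\le r^{-c}$. As there are infinitely many closed typable terms, this forces $r<1$. On $(0,r)$, differentiating \eqref{fun} gives $T'\cdot(1-\Phi_w(z,T))=\Phi_z(z,T)>0$. The last two claims follow by monotone convergence.
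\end{proof}

We can now state the enumeration results.

\begin{theorem}\label{all}
For all weights satisfying Assumption~\ref{ass} there is a constant $\gamma\in[0,\infty)$ such that
\[
t_n=(\gamma+o(1))\,\kappa^nn^{-3/2},\qquad\text{as }n\to\infty.
\]
Here $\kappa=\limsup t_n^{1/n}$ and $1<\kappa<1/\rho$.
\end{theorem}

\begin{theorem}\label{main}
For every $c$ there is a number $D_0(c)$ such that $\gamma>0$, and hence
\[
t_n\sim\gamma\,\kappa^nn^{-3/2},
\]
for all weights satisfying Assumption~\ref{ass} and $a+d\ge D_0(c)$. If $b\ge7c$, the condition $a+d\ge14c$ is sufficient.
\end{theorem}

\begin{remark}
Theorem~\ref{main} covers the weights $(k,k,1,k)$ for all $k\ge7$; the natural size is the case $k=1$. In every case covered, typable terms are exponentially rare among closed terms.
\end{remark}

The rest of this section proves Theorem~\ref{all}. By Proposition~\ref{basic}, the numbers $r^{|C|}\tau^{k(C)-1}$ form a probability distribution on typable cores. Let $X$ and $K$ be the size and the number of holes of a core with this law. Then $\E K=\Phi_w(r,\tau)\le1$. Let $S_j$ be the sum of $j$ independent copies of $(X,K-1)$.

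Iterating Lemma~\ref{core}, a closed typable term with $j-1$ slots is a plane tree with $j$ vertices, in which a vertex with $k$ children carries a typable core with $k$ holes. By the cycle lemma~\cite{FS}, the number of such terms of size $n$ is $j^{-1}[z^nw^{j-1}]\Phi^j$. Therefore
\begin{equation}\label{cycle}
\frac{t_nr^n}{\tau}=\sum_{j=1}^n\frac1j\,\P(S_j=v_n),\qquad v_n=(n,-1).
\end{equation}

\begin{lemma}\label{pattern}
For small $\eps>0$, the number $u_n$ of closed typable terms of size $n$ with at most $\eps n$ slots satisfies $u_nr^n=O(e^{-\eps n})$. Moreover, $\mu:=\E X$ is finite, and $\E X^2<\infty$ if and only if $\E K^2<\infty$.
\end{lemma}

\begin{proof}
The nodes of a term are its indices, abstractions and applications. A term of size $n$ has at most $2n$ nodes. A term with at most $\delta n$ nodes is determined by its shape and by at most $\delta n$ indices with sum at most $n$. So there are $e^{O(\delta\log(1/\delta))n}$ such terms. Fix $\delta$ so small that this is $O(r^{-n/2})$. Let $u_n'$ count the terms contributing to $u_n$ which have more than $\delta n$ nodes.

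The closed term $W=(\lambda I)I$ has every type $\sigma\to\sigma$. Replacing a subterm $N$ by $WN$ thus preserves closedness and typability, and adds $|W|$ to the size. In each of the $u_n'$ terms, make this replacement at an arbitrary subset of the first $\lceil\delta n\rceil$ nodes.

Call an application \emph{marked} if its left subterm is $W$. Since $W$ contains no marked application, a marked application of the new term was either inserted or already marked before. There are at most $\eps n$ of the latter kind, as each copy of $W$ contains a slot. The old term and the subset can be recovered from the new term if we are told which of its at most $3n$ marked applications were not inserted. Summing $r^{\text{size}}$ over the new terms gives
\[
u_n'r^n\bigl(1+r^{|W|}\bigr)^{\delta n}\le\tau\sum_{i\le\eps n}\binom{3n}{i}.
\]
For small $\eps$ this proves the first claim.

If a typable core $C$ has size $m$ and $k\le\eps m$ holes, then $C[I,\dots,I]$ is counted by $u_{m+k|I|}$. Hence
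\[
\P(X=m,K=k)=O\bigl(e^{-\eps m}(\tau r^{-|I|})^k\bigr).
\]
So, for a small $\eps'>0$, the probability $\P(X=m,K\le\eps'm)$ decays exponentially in $m$. Together with $K\le X$ and $\E K\le1$, this gives the remaining claims.
\end{proof}

The typable cores $\lambda0$, $\lambda\lambda0$, $\lambda\lambda1$ and $\lambda\lambda(1\,0)$ have no holes, and their sizes differ successively by $c$, $b$ and $D$. The typable core $(\lambda I)\hole$ has one hole. By Assumption~\ref{ass}, the differences of the values of $(X,K)$ generate $\mathbb Z^2$. Thus the characteristic function
\[
f(\theta,\varphi)=\E e^{\mathrm i\theta X+\mathrm i\varphi(K-1)}
\]
satisfies $|f|<1$ on $[-\pi,\pi]^2\setminus\{0\}$, and $|f|\le e^{-\Lambda(\theta^2+\varphi^2)}$ near $0$ for some $\Lambda>0$. It is continuously differentiable by Lemma~\ref{pattern}.

\begin{lemma}\label{smooth}
For fixed $\delta\in(0,1)$ we have
\[
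\sup_{v\in\mathbb Z^2}\ \sum_{\delta n\le j\le n}\P(S_j=v)=O(n^{-1/2}).
\]
If $\E K=1$ and $\E K^2=\infty$, the left-hand side is $o(n^{-1/2})$.
\end{lemma}

\begin{proof}
Let $\ell=\lfloor\delta n/2\rfloor$. Each $j$ in the range can be written as $\ell+i+i'$ with $0\le i,i'<n$ in at least $\delta n/2$ ways. By Fourier inversion, the sum is at most a constant times
\begin{equation}\label{fourier}
\iint_{[-\pi,\pi]^2}|f|^\ell\min\Bigl(n,\frac4{n|1-f|^2}\Bigr)\,d\theta\,d\varphi.
\end{equation}
Outside any fixed square around $0$ the integrand is exponentially small. In a small square we have $\partial_\theta\operatorname{Im}f\ge\mu/2$. So, for each $\varphi$, the integral of the minimum over $\theta$ is at most
\[
\frac2\mu\int_{\mathbb R}\min\Bigl(n,\frac4{ny^2}\Bigr)dy=\frac{16}\mu.
\]
Since $|f|^\ell\le e^{-\Lambda\ell\varphi^2}$, the first claim follows.

Now let $\E K=1$ and $\E K^2=\infty$, and let $\Lambda$ be arbitrarily large. Let $(\tilde X,\tilde K)$ be the difference of two independent copies of $(X,K)$. Choose $R$ with $\E[\tilde K^2;\,|\tilde X|,|\tilde K|\le R]\ge24\Lambda$.

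Suppose that $|\theta|\le|\varphi|/(2R)$ and that $\varphi$ is small. On the event $|\tilde X|,|\tilde K|\le R$ we have $|\varphi\tilde K|/2\le|\theta\tilde X+\varphi\tilde K|\le1$. Hence
\[
1-|f|^2=\E\bigl[1-\cos(\theta\tilde X+\varphi\tilde K)\bigr]\ge2\Lambda\varphi^2.
\]
As above, this part of a small square contributes $O((\Lambda n)^{-1/2})$ to \eqref{fourier}, with a constant independent of $\Lambda$.

In the other part we use $\operatorname{Im}f=\mu\theta+o(|\theta|+|\varphi|)$. It gives $|1-f|\ge\mu|\theta|/2$ if the square is small enough. The contribution is at most a constant, depending on $R$, times
\[
\int_0^1\theta\min\Bigl(n,\frac1{n\theta^2}\Bigr)d\theta=O\Bigl(\frac{\log n}n\Bigr).
\]
As $\Lambda$ was arbitrary, the second claim follows.
\end{proof}

The next lemma proves Theorem~\ref{all} and identifies the constant.

\begin{lemma}\label{limit}
If $\E K=1$ and $\operatorname{Var}K<\infty$, then $t_nr^nn^{3/2}\to\tau\sqrt{\mu/(2\pi\operatorname{Var}K)}$. Otherwise $t_nr^nn^{3/2}\to0$.
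\end{lemma}

\begin{proof}
Take $\eps<1/\mu$ as in Lemma~\ref{pattern}. The summands of \eqref{cycle} with $j<\eps n$ add up to $O(e^{-\eps n})$. So if $\E K=1$ and $\E K^2=\infty$, the claim follows from Lemma~\ref{smooth}.

For the other cases let $\mathbf m=(\mu,\E K-1)$ and $\ell=\lfloor\eps n/2\rfloor$, and let $\nu=\lceil n/\ell\rceil$, which is bounded. Let $\mathcal J(u)$ be the set of $j\in[\eps n,n]$ with $|v_n-j\mathbf m|\ge u$. Suppose that $j\in\mathcal J(u)$ and $S_j=v_n$. Cut the $j$ steps into at most $\nu$ consecutive blocks of length at most $\ell$. The sum of one block deviates from its mean by at least $u/\nu$. A cyclic shift of the steps preserves their law and their sum, and it can bring this block to the front. Hence
\[
\P(S_j=v_n)\le\nu\,\P\Bigl(\max_{i\le\ell}|S_i-i\mathbf m|\ge u/\nu,\ S_j=v_n\Bigr).
\]
We condition on the first $\ell$ steps and apply Lemma~\ref{smooth} with $\delta=\eps/2$ to the others. This gives
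\begin{equation}\label{dev}
\sum_{j\in\mathcal J(u)}\frac1j\P(S_j=v_n)=O(n^{-3/2})\cdot\P\Bigl(\max_{i\le\ell}|S_i-i\mathbf m|\ge u/\nu\Bigr).
\end{equation}

If $\E K<1$, then $\mathcal J(u)$ contains every $j\in[\eps n,n]$ when $u$ is a small multiple of $n$. The last probability tends to $0$ by the strong law of large numbers, and the claim follows.

Finally, let $\E K=1$ and $\E K^2<\infty$, so that also $\E X^2<\infty$. For $u=\Lambda\sqrt n$, Kolmogorov's inequality bounds \eqref{dev} by $O(\Lambda^{-2}n^{-3/2})$. The remaining $j$ satisfy $|n-j\mu|<\Lambda\sqrt n$. For them we use the local limit theorem on $\mathbb Z^2$~\cite[\S22]{BR}: uniformly in $v$,
\[
\P(S_j=v)=j^{-1}g\bigl((v-j\mathbf m)/\sqrt j\bigr)+o(j^{-1}),
\]
where $g$ is the centred normal density with the covariance of $(X,K)$. We obtain a Riemann sum of mesh $\mu^{3/2}n^{-1/2}$, multiplied by $(\mu/n)^2$. Letting first $n$ and then $\Lambda$ tend to infinity, we get
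\[
\frac{t_nr^nn^{3/2}}\tau\to\sqrt\mu\int_{\mathbb R}g(y,0)\,dy=\sqrt{\frac{\mu}{2\pi\operatorname{Var}K}}.\qedhere
\]
\end{proof}

\section{Positivity of the constant}\label{positive}

We shall show that the series of \emph{all} cores converges beyond the singular point of the typable terms:
\begin{equation}\label{gap}
\Psi(z_1,w_1)<\infty\quad\text{for some }z_1>r\text{ and }w_1>\tau.
\end{equation}

\begin{lemma}\label{suff}
Condition \eqref{gap} implies $\gamma>0$.
\end{lemma}

\begin{proof}
Under \eqref{gap}, $\Phi$ is analytic at $(r,\tau)$ and $K$ has all moments. If $\Phi_w(r,\tau)\ne1$, the implicit function theorem would continue $T$ analytically through $r$, contradicting Pringsheim's theorem. So $\E K=1$, and Lemma~\ref{limit} applies.
\end{proof}

Proposition~\ref{explicit} below establishes \eqref{gap} for $b\ge7c$ and $D\ge14c$. For fixed $c$ this leaves finitely many values of $b$, and Proposition~\ref{large} treats each of them. Together they prove Theorem~\ref{main}.

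We have no formula for $r$ or $\tau$. Both proofs use only Proposition~\ref{basic} and the typability of affine terms to locate these numbers.

\subsection{An explicit range of weights}

\begin{proposition}\label{explicit}
If $b\ge7c$ and $D\ge14c$, then \eqref{gap} holds.
\end{proposition}

\begin{proof}
Put
\[
x=r^D,\qquad s=r^b,\qquad q=r^c,\qquad p=1-q,\qquad \omega=\frac{1-q}{1-qs}.
\]
The number $q_0=\rho^c$ satisfies $(1-q_0^7)(1-q_0)^2\le4q_0^{14}$. This inequality fails for all $q_0\le0.74$, because $0.74^7<0.1216$ and $0.8784\cdot0.26^2>4\cdot0.1216^2$. Hence $q>0.74$. As $0.74^8<0.09$, we get
\begin{equation}\label{omega}
p\le\omega\le\frac{1-q}{1-q^8}\le\frac{0.26}{0.91}=\frac27.
\end{equation}

\emph{Step 1: a subclass.} Call a reduced term \emph{thin} if each of its subterms has at most one free occurrence of a variable. Let $A(w)$ and $B(w)$ be the sums of $r^{|P|}w^{k(P)}$ over the thin reduced terms of openness $0$ and $1$, respectively. Raising the free index shows that the sum for openness $m+1$ is $s^mB$. The thin erasers contribute $qA$ to $A$. So the rules \eqref{rules} give
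\begin{equation}\label{thin}
pA=qB+pA^2+qAw,\qquad B=x+qsB+2AB.
\end{equation}

A thin core filled with copies of $I$ is affine, hence typable. By Proposition~\ref{basic}, $A(\tau)\le\tau$ and $A'(\tau)\le1$. Also $B(\tau)$ and $B'(\tau)$ are finite, as $qB\le A$ coefficientwise. From now on everything is evaluated at $w=\tau$. Put
\[
\Delta=1-qs-2A=x/B>0,\qquad y=2A/\Delta.
\]
Differentiating \eqref{thin} gives $B'=2BA'/\Delta$ and
\[
A'\cdot\bigl(p-q\tau-2pA-2qB/\Delta\bigr)=qA.
\]
The second factor is thus at least $qA$. Substituting $p-q\tau=qB/A+pA$ gives the first of the following inequalities, and $\tau\ge A$ in \eqref{thin} gives the second:
\begin{equation}\label{two}
A^2\le(1-y)\,qB,\qquad qB\le A(p-A)\le p^2/4.
\end{equation}

They imply $y<1$ and $A/p\le(1-y)/(2-y)$. On the other hand, $1-qs=(1+y)\Delta$ shows that $A/p=y/(2\omega(1+y))$. With \eqref{omega} we obtain $3y^2-14y+4\ge0$, whence
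\[
0<y<0.306.
\]
Moreover, $p/(q(1-s))=\omega/(1-\omega)$, so \eqref{omega} and \eqref{two} give
\begin{equation}\label{third}
\frac{2B}{(1-s)\Delta}\le\frac{(1+y)\,\omega^2}{2(1-\omega)}\le\frac2{35}(1+y).
\end{equation}

\emph{Step 2: an upper bound for all cores.} Let $t=0.28+0.21y$, $\bar A=\frac32A$ and $\bar B=(1+t)B$. We claim that
\begin{equation}\label{super}
p\bar A>q\bar B+p\bar A^2+q\bar A\tau,\qquad
\bar B>x+qs\bar B+2\bar B\Bigl(\bar A+\frac{\bar B}{1-s}\Bigr).
\end{equation}
By \eqref{omega}, \eqref{thin} and \eqref{two}, the difference of the two sides of the first inequality is
\[
\Bigl(\frac12-t\Bigr)qB-\frac34pA^2\ \ge\ \Bigl(\frac27+\frac{3y}{14}-t\Bigr)qB>0.
\]
By \eqref{third}, the difference in the second inequality, divided by $\Delta\bar B$, is at least
\[
\frac t{1+t}-\frac y2-\frac2{35}(1+y)(1+t).
\]
This is a concave function of $y$. It exceeds $0.14$ at $y=0$, and at $y=0.306$ it exceeds $0.256-0.153-0.101>0$. This proves \eqref{super}.

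Keep $\bar A$ and $\bar B$ fixed. The strict inequalities \eqref{super} remain true when $(r,\tau)$ is replaced by a slightly larger pair $(z_1,w_1)$, with $x,s,q,p$ changed accordingly. Give each reduced term $P$ the mass $z_1^{|P|}w_1^{k(P)}$. We show by induction on the height that, among the reduced terms up to any given height,
\begin{itemize}
\item the erasers have total mass at most $q\bar A$,
\item the other closed terms have total mass at most $p\bar A$,
\item the terms of openness $m+1$ have total mass at most $s^m\bar B$, for each $m\ge0$.
\end{itemize}
In the induction step, the first bound follows from $q\bar A+p\bar A=\bar A$. The other closed terms have the form $\lambda P$ with $\op(P)=1$, or $PP'$, or $P\hole$. These three forms are bounded by the three summands in the first inequality of \eqref{super}. A term of openness $m+1$ is the index $m$, or $\lambda P$ with $\op(P)=m+2$, or an application with a side of openness $m+1$. These are bounded by $s^m$ times the three summands in the second inequality. Hence $\Psi(z_1,w_1)\le\bar A$.
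\end{proof}

\subsection{Arbitrary weights of successors}

In this subsection $b$ and $c$ are fixed and $D\to\infty$. All constants depend on $b$ and $c$ only, and all statements are meant for large $D$. We now put
\[
s=\rho^b,\qquad q=\rho^c,\qquad \delta=-\log\rho.
\]
The equation $4\rho^D=(1-s)(1-q)^2$ forces $\delta\to0$ and $D\delta\to\infty$.

Let $G$ and $J$ be geometric variables with $\P(G\ge i)=q^i$ and $\P(J\ge i)=s^i$. Define a random term $\mathbf M=\lambda^G\mathbf M^\circ$, where $\mathbf M^\circ$ is either the index $J$ or an application of two copies of $\mathbf M$, each with probability $\frac12$. All choices are independent. The applications form a critical branching process, so $\mathbf M$ is finite almost surely. By induction, $\P(\mathbf M=N)=2\rho^{|N|}/(1-q)$ for every term $N$.

Let $\omega=\E s^G=(1-q)/(1-qs)$, which tends to $c/(b+c)$. The expected number of indices lying below exactly $k$ applications is $\frac12$, and the number of abstractions above such an index is a sum of $k+1$ copies of $G$. Therefore
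\begin{equation}\label{open}
\P(\op(\mathbf M)>m)\le\frac12\sum_{k\ge0}s^m\omega^{k+1}=O(s^m).
\end{equation}
With probability $(1-\omega)/2$ the term $\mathbf M$ is closed and has no application. It is an eraser with probability $q\,\P(\op(\mathbf M)=0)$. Let $p_0>0$ be a constant below both probabilities.

If a term $N$ has the reduced term $P$, put $Y(N)=|P|+Dk(P)$.

\begin{lemma}\label{moment}
There is a constant $\eta>0$ such that $\E e^{\eta Y(\mathbf M)/D}\le2$.
\end{lemma}

\begin{proof}
\emph{Step 1: a drift function.} Let $O$ be distributed as $\op(\mathbf M)$ and independent of $G$. For $m\ge0$ put $m^*=\max(\max(m,O)-G,0)$. This is the openness of $\lambda^G(N\mathbf M)$ and of $\lambda^G(\mathbf MN)$ when $\op(N)=m$.

Let $R(m)=\rho^{-m/2}$. By \eqref{open} and $s\le\rho$, we have $\E R(O)\le C_1$ for a constant $C_1$. Also $\E\rho^{G/2}\to2c/(2c+1)$, so $\E\rho^{G/2}\le\beta$ for a constant $\beta<1$. Choose a constant $H>0$ such that
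\[
Hp_0y^{-2c}+(1-\beta)y/2\ge C_1\qquad\text{for all }y\ge1.
\]
Put $g(0)=0$, and $g(m)=H+R(m)$ for $m\ge1$. Since $\P(m^*=0)\ge p_0q^m=p_0R(m)^{-2c}$, we have
\[
\E g(m^*)\le H\bigl(1-p_0R(m)^{-2c}\bigr)+\beta\bigl(R(m)+C_1\bigr).
\]
Hence $\E g(0^*)\le C_2$ for a constant $C_2$, and for $m\ge1$,
\[
g(m)-\E g(m^*)\ge\frac{1-\beta}2R(m)\ge\frac{1-\beta}{2(H+1)}\,g(m).
\]
Let $V=1+p_0g/(4C_2)$. Then there is a constant $\vartheta<1$ with
\begin{equation}\label{drift}
\E V(m^*)-\frac{p_0}2\one_{\{m=0\}}\le\vartheta V(m)\qquad\text{for all }m\ge0.
\end{equation}
The function $V$ is nondecreasing and $1\le V=O(R)$. In particular $\E V(O)=O(1)$ and $V(\max(m,m'))\le V(m)V(m')$.

\emph{Step 2: induction on the depth.} For $0<\eta\le1$ put $U=e^{\eta Y/D}-1$. The depth of a term is the largest number of applications on a branch. Let
\[
\alpha_j=\E\bigl[U(\mathbf M)V(\op(\mathbf M));\ \operatorname{depth}(\mathbf M)<j\bigr],\qquad\alpha_0=0.
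\]
With $Z=e^{\eta cG/D}$ we have
\begin{align}
U(\mathbf M)&=U(\mathbf M^\circ)+(Z-1)(1+U(\mathbf M^\circ)),\label{U1}\\
U(NN')&\le U(N)+U(N')\one_{\{N'\text{ is not a slot}\}}+U(N)U(N')+(e^\eta-1)(1+U(N)).\label{U2}
\end{align}
We use these to estimate $\alpha_{j+1}$.

If $\mathbf M^\circ$ is an index, $U(\mathbf M^\circ)$ contributes at most $\E[(e^{\eta(1+bJ/D)}-1)V(J+1)]$. This is $O(\eta)$, because $b/D=o(\delta)$, $V(J+1)=O(e^{\delta J/2})$ and $s\le e^{-\delta}$.

If $\mathbf M^\circ=NN'$, then $N$ and $N'$ are independent and have depth less than $j$. Given that $N'$ is closed, it is a slot with probability at least $p_0$. The application has probability $\frac12$, so by \eqref{drift} the first two summands of \eqref{U2} together contribute at most $\vartheta\alpha_j$. The third contributes at most $\alpha_j^2$, and the fourth $O(\eta)(1+\alpha_j)$.

Finally, $\E(Z-1)=o(1)$ because $D\delta\to\infty$. Since $Z$ is independent of $\mathbf M^\circ$ and $\op(\mathbf M)\le\op(\mathbf M^\circ)$, the second summand of \eqref{U1} contributes $o(1)(1+\alpha_j)^2$. Altogether, uniformly in $j$,
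\[
\alpha_{j+1}\le\vartheta\alpha_j+\alpha_j^2+\bigl(O(\eta)+o(1)\bigr)(1+\alpha_j)^2.
\]
For a small constant $\eta$ and large $D$, induction gives $\alpha_j\le(1-\vartheta)/2$ for all $j$. Letting $j\to\infty$ gives $\E U(\mathbf M)\le1$.
\end{proof}

\begin{proposition}\label{large}
For fixed $b$ and $c$, condition \eqref{gap} holds for all large $D$.
\end{proposition}

\begin{proof}
Condition $\mathbf M$ on being closed, and let $X_0$ and $K_0$ be the size and the number of holes of its core. This core equals $C$ with probability $\rho^{|C|}w_0^{k(C)-1}$, where $w_0=L(\rho)$. Lemma~\ref{moment} gives $\E e^{\eta(X_0/D+K_0)}\le2/p_0$. So the moments of $K_0$ are bounded, and
\begin{equation}\label{conv}
\Psi(\rho e^{\eta/D},w_0e^\eta)<\infty.
\end{equation}
Since $L$ is singular at $\rho$, the argument of Lemma~\ref{suff} shows that $\E K_0=1$. Hence
\[
\E K_0(K_0-1)=\E(K_0-1)^2\ge\P(K_0=0)\ge p_0.
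\]

Let $\Omega$ be the event that the core is typable. The tree of applications of the unconditioned term $\mathbf M$ has a law which does not depend on $D$. Given this tree and all abstractions, two given indices denote the same variable with probability at most $1-s$, which tends to $0$. So $\mathbf M$ is affine with probability tending to $1$. This remains true after conditioning on an event of probability at least $p_0$. Thus $\P(\Omega)\to1$, and by the Cauchy--Schwarz inequality,
\[
\E[K_0;\Omega]=1-o(1),\qquad\E[K_0(K_0-1);\Omega]\ge p_0-o(1).
\]

Write $r=\rho e^{u/D}$ and $\tau=w_0e^v$, where $u>0$. Proposition~\ref{basic} says that
\[
\E\bigl[e^{uX_0/D+v(K_0-1)};\Omega\bigr]=1,\qquad\E\bigl[K_0e^{uX_0/D+v(K_0-1)};\Omega\bigr]\le1.
\]
The second relation gives $\E[K_0;\Omega]+v\,\E[K_0(K_0-1);\Omega]\le1$, so $v\le o(1)$. The first gives $e^{-v}\P(K_0=0,\Omega)\le1$, so $v$ is bounded below. Since $X_0\ge D$, it also gives
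\[
1\ge e^u\,\E[1+v(K_0-1);\Omega]=e^u(1-o(1)).
\]
Thus $u<\eta$ and $v<\eta$ for large $D$, and \eqref{conv} is the required bound.
\end{proof}

\section{Type and normal form of a random typable term}\label{types}

Once $\gamma$ is known to be positive, the core of a large term can be described completely.

\begin{theorem}\label{law}
Suppose that $\gamma>0$, as is the case for the weights of Theorem~\ref{main}. The core of a uniformly random closed typable term of size $n$ converges in total variation to the distribution $k(C)r^{|C|}\tau^{k(C)-1}$ on typable cores.

Consequently, its principal type and its normal form converge in total variation. The principal type and the normal form of any given closed typable term have positive limiting probability.
\end{theorem}

\begin{proof}
Fix a typable core $C$ with $k\ge1$ holes, and fix $m$. Count the terms of size $n$ with core $C$ in which some $k-1$ holes are filled by terms of total size at most $m$. For large $n$ the remaining hole is uniquely determined. Moreover, $t_{n-i}/t_n\to r^i$ for each fixed $i$, because $\gamma>0$. Letting $n$ and then $m$ tend to infinity, we see that the probability of the core $C$ has lower limit at least $kr^{|C|}\tau^{k-1}$.

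These lower bounds add up to $\E K$, which is $1$ by Lemma~\ref{limit}. This forces convergence in total variation. By Lemma~\ref{core}, the principal type and the normal form are functions of the core. Finally, if $C$ is any typable core, then $(\lambda C)\hole$ is a typable core with at least one hole and with the same principal type and normal form.
\end{proof}

\section{A random sampler for typable lambda terms}\label{sampler}

Condition \eqref{gap} makes large cores rare, whether they are typable or not. It is therefore enough to enforce typability on the small cores while the term is being built, and to test the result at the end.

\subsection{The sampler}

Let $\mathcal T^{(h)}$ be the class of closed terms in whose tree of cores every core of size at most $h$ is typable. It contains all closed typable terms. Let $t_n^{(h)}$ be its counting sequence. Its generating function satisfies
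\begin{equation}\label{superclass}
T^{(h)}(z)=\Phi^{(h)}(z,T^{(h)}(z)),\qquad\Phi^{(h)}=\Phi+R_h,
\end{equation}
where $R_h$ counts the untypable cores of size larger than $h$. Given $n$ and $h$, the sampler proceeds as follows.
\begin{enumerate}
\item List all cores of size at most $h$, and keep the typable ones.
\item Use the rules \eqref{rules} to count all reduced terms of size at most $n$. Classify them by size, number of holes, openness, and whether they are erasers.
\item These two steps give the coefficients of $\Phi^{(h)}$ up to size $n$. Use \eqref{superclass} to compute the coefficients of $T^{(h)},(T^{(h)})^2,\dots,(T^{(h)})^n$ up to $z^n$.
\item Draw a uniform term of size $n$ from $\mathcal T^{(h)}$ by the recursive method~\cite{FZV}, using the list for small cores and the tables for large ones. Return it if it is typable, and repeat this step otherwise.
\end{enumerate}
If $t_n>0$, the output is exactly uniform, whatever the weights and $h$ are.

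\subsection{The complexity analysis}

\begin{theorem}\label{algo}
Fix weights as in Theorem~\ref{main}.
\begin{enumerate}
\item There is an algorithm which, given $n$ with $t_n>0$ and fair random bits, returns a uniformly distributed closed typable term of size $n$ in expected time polynomial in $n$.
\item There is a deterministic algorithm which computes $t_n$ up to a factor $1+\eps$ in time polynomial in $n$ and $1/\eps$.
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{gap}, the number $\xi=R_h(r,\tau)$ is $O((r/z_1)^h)$. The cycle lemma gives
\[
t_n^{(h)}-t_n=\sum_{j=1}^n\frac1j[z^nw^{j-1}]\bigl((\Phi+R_h)^j-\Phi^j\bigr).
\]
The series in brackets has nonnegative coefficients. Evaluating it at $(r,\tau)$ shows that, if $n\xi\le\tau$,
\[
(t_n^{(h)}-t_n)\,r^n\le\sum_{j=1}^n\frac{(\tau+\xi)^j-\tau^j}{j\,\tau^{j-1}}\le2n\xi.
\]
By Theorem~\ref{main}, $t_nr^n$ is of order $n^{-3/2}$. So there is a constant $C_3$, depending on the weights, such that $h=\lceil C_3\log(n/\eps)\rceil$ gives
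\[
t_n\le t_n^{(h)}\le(1+\eps)\,t_n
\]
for all $\eps\in(0,1]$ and all $n\ge n_0$. The finitely many smaller $n$ are handled by exhaustive search.

Step (1) takes time $e^{O(h)}$, which is polynomial in $n/\eps$. In steps (2) and (3), the size, the number of holes and the openness are all at most $n+1$. So the tables have polynomially many entries, each with $O(n)$ bits and each computed by a convolution of earlier entries. Step (3) yields $t_n^{(h)}$, which proves the second claim.

For the first claim take $\eps=1$. One round of step (4) makes polynomially many choices with rational probabilities read from the tables, and each is realised exactly with fair bits in expected polynomial time. The type check takes polynomial time and succeeds with probability at least $\frac12$.
\end{proof}

\begin{remark}
The degree of the polynomial depends on the weights, and we make no claim about practical running times. For the natural and the binary size, our comparison with all cores is probably too crude. The proof of Lemma~\ref{suff} shows what would be enough there: convergence of $\Phi$ itself at some point beyond $(r,\tau)$ would give $\gamma>0$.
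\end{remark}

\end{document}
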